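\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bD}{\boldsymbol D_{\boldsymbol A}}
\newcommand{\bH}{\boldsymbol H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\dott}{\,\cdot\,}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[The Witten Index without Decay Assumptions]{The Witten Index for Massless Dirac Operators: Existence without Decay Assumptions and an Exact Trace Class Criterion}
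\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H_0$ be the free massless Dirac operator in $\R^n$, $n\ge2$, let $V$ be a bounded Hermitian matrix potential, and let $\bD=d/dt+H_0+b(t)V$, where $b$ interpolates between $0$ and $1$. We prove that the Witten index of $\bD$ exists as soon as the traces in its definition make sense. No decay and no smoothness of $V$ are assumed. The index is the mean of the one-sided limits at zero of the spectral shift function of $(H_0+V,H_0)$, and we compute both limits. If $b',b''\in L^1(\R)$, the traces make sense if and only if $V$ and $V\cdot(H_0+i)^{-1}V$ belong to $\ell^1(W^{-2,2})$. Every resolvent power $k>(n+1)/2$ may then be used, and this range is optimal. The class contains potentials that do not tend to zero at infinity.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The Witten index of a non-Fredholm operator is the limit of a family of traces. One must therefore ask whether the traces are defined, and whether the limit exists. We consider the model operator attached to a massless Dirac operator with a bounded potential. We answer the first question in terms of the potential, and show that a positive answer to it forces a positive answer to the second.

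The following assumptions are in force throughout.

\begin{hypothesis}\label{h1}
$(i)$ $n\ge2$, and $\alpha_1,\dots,\alpha_n$ are Hermitian $N\times N$ matrices with $\alpha_j\alpha_k+\alpha_k\alpha_j=2\delta_{j,k}I_N$.\\
$(ii)$ $V\in[L^\infty(\R^n)]^{N\times N}$ is Hermitian almost everywhere.\\
$(iii)$ $b\in C^2(\R)$ is real, $b,b',b''$ are bounded, $b(-\infty)=0$, and $b(+\infty)=1$.
\end{hypothesis}

In $[L^2(\R^n)]^N$ put $H_0=-i\alpha\cdot\nabla$, $A_s=H_0+sV$ for $s\in[0,1]$, and $H=A_1$. In $[L^2(\R^{n+1})]^N$ put
\[
\bD=\partial_t+H_0+b(t)V(x),\qquad \bH_1=\bD^*\bD^{},\qquad \bH_2=\bD^{}\bD^*.
\]
All first-order operators have domain $W^{1,2}$. The resolvent and semigroup regularized Witten indices are
\begin{align*}
W_{k,r}(\bD)&=\lim_{\lambda\uparrow0}(-\lambda)^k\tr\big((\bH_1-\lambda)^{-k}-(\bH_2-\lambda)^{-k}\big),\quad k\in\mathbb N,\\
W_{\rm sg}(\bD)&=\lim_{\tau\to\infty}\tr\big(e^{-\tau\bH_1}-e^{-\tau\bH_2}\big).
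\end{align*}
We say that such an index is \emph{defined} if the operator under the trace is of trace class for one value of $\lambda<0$, respectively $\tau>0$. It \emph{exists} if, in addition, the limit exists.

Pushnitski \cite{Pu08} related the spectral shift function of $(\bH_2,\bH_1)$ to that of the two asymptotes, for trace class perturbations. His formula and its consequences for the Witten index were extended to relative trace class conditions in \cite{GLMST}, \cite{CGPST}, \cite{CLPS}. F\"urst and Kevo \cite{FK} recently extended the underlying trace formula to unbounded perturbations. These results make the existence of the index conditional on the low-energy behavior of the pair of asymptotes.

For massless Dirac operators that behavior was analyzed by Carey, Gesztesy, Levitina, Nichols, Sukochev, and Zanin. In \cite[Theorem~1.1]{CGLNSZ} they take $b$ smooth, with bounded derivatives and $b'\in L^1$, and assume
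\begin{equation}\label{old}
V\in W^{4n,\infty},\qquad |V(x)|\le C\langle x\rangle^{-n-1-\varepsilon},\qquad x\cdot\nabla V(x)\to0\ \text{ as }|x|\to\infty.
\end{equation}
They prove that $W_{k,r}(\bD)=[\xi(0_+;H,H_0)+\xi(0_-;H,H_0)]/2$ for $k\ge\lceil n/2\rceil$, and leave the evaluation of this number open. We remove all three assumptions in \eqref{old}.

Sections \ref{s2} and \ref{s3} determine when the index is defined. Fix $0\le\zeta\in C_0^\infty((-1,1)^n)$ whose translates $\zeta_j=\zeta(\dott-j)$, $j\in\mathbb Z^n$, sum to one. Write $u\in\ell^r(X)$ if $(\|\zeta_ju\|_X)_j\in\ell^r$, and put $V_j=\zeta_jV$. Convolution of $V$ with the integrable kernel of $(H_0+i)^{-1}$ gives a bounded matrix function
\[
Z=(H_0+i)^{-1}V.
\]
It plays the role of the first corrector in homogenization theory. The relevant condition is
\begin{equation}\label{V}
V\in\ell^1(W^{-2,2}),\qquad VZ\in\ell^1(W^{-2,2}).
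\end{equation}

\begin{theorem}\label{tA}
Assume Hypothesis \ref{h1}.\\
$(i)$ If $f(\bH_2)-f(\bH_1)\in\cB_1$ for all $f\in C_0^\infty(\R)$, then \eqref{V} holds. In particular, \eqref{V} holds if $W_{\rm sg}(\bD)$ or some $W_{k,r}(\bD)$ is defined.\\
$(ii)$ Conversely, let $b',b''\in L^1(\R)$. If \eqref{V} holds, then $W_{\rm sg}(\bD)$ and all $W_{k,r}(\bD)$ with $k>(n+1)/2$ are defined. For each $k\le(n+1)/2$ there is a $V$ satisfying \eqref{V} for which $W_{k,r}(\bD)$ is not defined.\\
$(iii)$ If $b'\in L^1(\R)$ and $V\in\ell^1(L^\infty)$, then $W_{k,r}(\bD)$ is defined for all $k\ge\lceil n/2\rceil$.
\end{theorem}

Section \ref{s4} proves a trace formula under \eqref{V}. We use the Birman--Solomyak formula \cite{BS75} to define $\xi(\dott;H,H_0)$ as a tempered distribution:
\begin{equation}\label{xi}
\langle\xi(\dott;H,H_0),g\rangle=\int_0^1ds\sum_{j\in\mathbb Z^n}\tr\big(V_j\,g(A_s)\big),\quad g\in\mathcal S(\R).
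\end{equation}
Under the hypotheses of \cite{CGLNSZ} this is the spectral shift function used there (Remark \ref{rN}).

Section \ref{s5} studies \eqref{xi} near zero. Condition \eqref{V} implies that
\[
K=|H_0|^{-1/2}V|H_0|^{-1/2},
\]
defined by its form, is compact. Let $J=\sgn(H_0)$. For a compact self-adjoint perturbation $T$ of $J$ put
\[
\iota(T)=\operatorname{index}\big(E_J((-\infty,0)),E_T((-\infty,0))\big),
\]
where $\operatorname{index}(P,Q)=\dim\ker(P-Q-I)-\dim\ker(P-Q+I)$, as in \cite{ASS}. The kernel of $J+K$ corresponds to the solutions of $H\psi=0$ in the homogeneous space $\dot W^{1/2,2}$.

Our main result is proved in Section \ref{s6}.

\begin{theorem}\label{tB}
Assume Hypothesis \ref{h1}. Let $W(\bD)$ stand for $W_{\rm sg}(\bD)$ or for any $W_{k,r}(\bD)$, and suppose only that $W(\bD)$ is defined. Then there is a $\delta>0$ with the following properties.\\
$(i)$ On $(-\delta,\delta)$, $\xi(\dott;H,H_0)$ is a bounded function, continuous away from $0$, and
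\begin{equation}\label{lim}
\xi(0_-;H,H_0)=\iota(J+K),\qquad \xi(0_+;H,H_0)=\iota(J+K)-\dim\ker(J+K).
\end{equation}
$(ii)$ On $(0,\delta^2)$, $\xi(\dott;\bH_2,\bH_1)$ is the continuous function
\begin{equation}\label{push}
\xi(\lambda;\bH_2,\bH_1)=\frac1\pi\int_{-\sqrt\lambda}^{\sqrt\lambda}\frac{\xi(\nu;H,H_0)\,d\nu}{(\lambda-\nu^2)^{1/2}}.
\end{equation}
$(iii)$ $W(\bD)$ exists, and
\begin{align*}
W(\bD)=\xi(0_+;\bH_2,\bH_1)&=[\xi(0_+;H,H_0)+\xi(0_-;H,H_0)]/2\\
&=\iota(J+K)-\tfrac12\dim\ker(J+K).
\end{align*}
\end{theorem}

By Theorem \ref{tA}\,$(iii)$, the whole conclusion of \cite[Theorem~1.1]{CGLNSZ} holds for every measurable Hermitian $V$ with $|V(x)|\le C\langle x\rangle^{-\rho}$, $\rho>n$. This exponent is optimal, since no index is defined for $V=\langle x\rangle^{-n}I_N$. Decay as such is not necessary: $V=\cos(\langle x\rangle^\kappa)I_N$ satisfies \eqref{V} for $\kappa>1+n/2$ (Example \ref{ex}). The restriction $n\ge2$ matters, as the index takes arbitrary real values for $n=1$ \cite{CGLPSZ}. Unbounded potentials are not treated here.

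Appendix \ref{sA} contains an expansion of the free Green's matrix, and Appendix \ref{sB} lists our conventions.

\section{Local Estimates and the Corrector}\label{s2}

Put $d=n+1$. For real $\beta\in W^{1,\infty}(\R)$ let
\[
D_\beta^\pm=\pm\partial_t+H_0+\beta(t)V(x),\qquad
\cD_\beta=\begin{pmatrix}0&D^-_\beta\\ D^+_\beta&0\end{pmatrix},\qquad
\cR_\beta=(\cD_\beta^2+I)^{-1}.
\]
The operator $\cD_\beta$ is self-adjoint, and $\cD_b^2=\bH_1\oplus\bH_2$. In this section $\Omega'\Subset\Omega$ are open cubes. Constants do not depend on the position of the cubes, and they depend on $V,\beta$ only through upper bounds for $\|V\|_\infty$ and $\|\beta\|_{W^{1,\infty}}$.

Since $D_0^\mp D_0^\pm=-\Delta$, the Calder\'on--Zygmund estimates give
\begin{equation}\label{ell}
\|u\|_{W^{1,p}(\Omega')}\le C\big(\|D^\pm_\beta u\|_{L^p(\Omega)}+\|u\|_{L^p(\Omega)}\big),\quad 1<p<\infty.
\end{equation}
Away from the origin, the kernels of $(H_0\pm i)^{-1}$ and their derivatives decay exponentially. Hence these operators map $\ell^r(W^{s,p})$ into $\ell^r(W^{s+1,p})$ for $1\le r\le\infty$ and $1<p<\infty$. In particular, $Z\in\ell^\infty(W^{1,p})$ for all $p<\infty$.

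\begin{lemma}\label{l1}
$(i)$ $\|u\|_{W^{1,p}(\Omega')}\le C\sum_{l=0}^d\|\cD_\beta^lu\|_{L^2(\Omega)}$ for $p<\infty$ and $u\in\dom(\cD_\beta^d)$.\\
$(ii)$ The $\nu$th singular value of $\chi_\Omega(\cD_\beta+i)^{-l}$, $l\in\mathbb N$, is at most $C\nu^{-l/d}$.\\
Both statements hold for $A_s$ as well, with $n$ in place of $d$.
\end{lemma}

\begin{proof}
By \eqref{ell} and Sobolev's inequality, $u,\cD_\beta u\in L^p$ implies $u\in L^{p_1}$ on a smaller cube if $1/p_1>\max(1/p-1/d,0)$. Using this $d-1$ times, and \eqref{ell} once more, gives $(i)$.

For $l=1$, $(ii)$ is the usual bound for the restriction map $W^{1,2}(\R^d)\to L^2(\Omega)$. The induction step is a commutator argument, as in \cite{Ya05}. If $G=(\cD_\beta+i)^{-1}$ and $\phi\in C_0^\infty$ equals $1$ on $\Omega$, then $\chi_\Omega G^{l+1}=\chi_\Omega G\,(\phi G^l+[\cD_\beta,\phi]G^{l+1})$.
\end{proof}

The next inequality is of Gagliardo--Nirenberg type.

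\begin{lemma}\label{l2}
Let $P$ be a first-order operator with constant leading coefficients and a bounded zeroth-order term. Let $2<q<4$ and $1/p=2/q-1/2$. If $y\in L^2(\Omega)$ and $h=Py\in W^{1,p}(\Omega)$, then
\[
\|h\|_{L^q(\Omega')}^2\le C\|h\|_{W^{1,p}(\Omega)}\|y\|_{L^2(\Omega)}.
\]
In particular, $V\in\ell^1(W^{-2,2})$ implies $Z\in\ell^2(L^q)$ for all $q<4$.
\end{lemma}

\begin{proof}
Let $0\le\phi\in C_0^\infty(\Omega)$ equal $1$ on $\Omega'$. Integration by parts gives
\[
\int|\phi h|^q=\big(\phi|\phi h|^{q-2}\phi h,Py\big)\le C\int_\Omega|\phi h|^{q-2}(|h|+|\nabla h|)|y|.
\]
Apply H\"older's inequality with $(q-2)/q+1/p+1/2=1$. For the last claim take $P=H_0+i$ and $y=(H_0+i)^{-1}Z\in\ell^1(L^2)$.
\end{proof}

As $H_0Z=V-iZ$, the product rule gives, for $\gamma=\gamma(t)\in W^{1,\infty}(\R)$,
\begin{equation}\label{cor}
D_0^\pm(\gamma Zu)=\gamma Vu+\varrho,\qquad |\varrho|\le C\|\gamma\|_{W^{1,\infty}}|Z|(|u|+|\nabla u|).
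\end{equation}
We abbreviate $N_p^\pm(u;\Omega)=\|u\|_{W^{1,p}(\Omega)}+\|D^\pm_\beta u\|_{W^{1,p}(\Omega)}$.

\begin{lemma}\label{l3}
Let $1<p<\infty$ and $u\in W^{1,p}(\Omega)$. For either sign there is a decomposition $u=u^0-\beta Zu+e$ in $\Omega$, independent of $p$, such that
\[
\|u^0\|_{W^{2,p}(\Omega')}\le CN^\pm_p(u;\Omega),\qquad
\|e\|_{W^{1,s}(\Omega)}+\|u-u^0\|_{L^s(\Omega)}\le C\|Z\|_{L^q(\Omega)}\|u\|_{W^{1,p}(\Omega)}
\]
whenever $q\le\infty$ and $1/s=1/q+1/p<1$.
\end{lemma}

\begin{proof}
By \eqref{cor}, $D_0^\pm(u+\beta Zu)=D^\pm_\beta u+\varrho$. Let $e$ be the convolution of $\chi_\Omega\varrho$ with the fundamental solution of $D_0^\pm$. Then $\|e\|_{W^{1,s}(\Omega)}\le C\|\varrho\|_{L^s(\Omega)}$, which gives the second bound. The function $u^0=u+\beta Zu-e$ solves $D_0^\pm u^0=D_\beta^\pm u$ in $\Omega$, and interior regularity gives the first.
\end{proof}

Let $p_0=2d/(d-2)$. Since $1/p_0<1/2$, we can fix $p>d$ and $q\in(2,4)$ with
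\begin{equation}\label{exp}
2/q+1/p+1/p_0\le1.
\end{equation}
For $t_0\in\R$ put $Q_j^\rho=j+(-\rho,\rho)^n$ and $\Omega_j^\rho=(t_0-\rho,t_0+\rho)\times Q_j^\rho$. Define
\[
z_j=\|Z\|_{L^q(Q_j^2)},\qquad a_j=a_j(V)=\|V_j\|_{W^{-2,2}}+\|V_jZ\|_{W^{-2,2}}+z_j^2 .
\]
By Lemma \ref{l2}, condition \eqref{V} is equivalent to $\sum_ja_j<\infty$.

\begin{proposition}\label{p1}
$(i)$ If $|\omega(t)|\le\chi_{[t_0-1,t_0+1]}(t)$, then, for any choice of the two signs,
\begin{equation}\label{form}
|(w,\omega V_jv)|\le Ca_jN_2^\pm(w;\Omega_j^3)\,N_p^\pm(v;\Omega_j^3).
\end{equation}
$(ii)$ For every function $\omega(t)$ and every constant $2\times2$ matrix $\mathsf m$ of norm one,
\begin{align}
\big\|\cR_\beta\,\mathsf m\,\omega V_j\,\cR_\beta^{d+1}\big\|_{\cB_1}&\le C\|\omega\|_{\ell^1(L^\infty)}\,a_j,\label{tr1}\\
\big\|(A_s^2+I)^{-1}V_j(A_s^2+I)^{-d-1}\big\|_{\cB_1}&\le Ca_j.\label{tr2}
\end{align}
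\end{proposition}

\begin{proof}
$(i)$ Normalize both $N$-norms to one and put $X=\omega V_j$. By Sobolev's inequality and \eqref{ell}, $w$ is bounded in $W^{1,p_0}(\Omega_j^2)$. Lemma \ref{l3} on $\Omega_j^2$ gives
\[
w=w^0-\beta Zw+e_w,\qquad v=v^0-\beta Zv+e_v .
\]
On $\Omega_j^1$, the function $w^0$ is bounded in $W^{2,2}\subset W^{1,p_0}$, and $v^0$ is bounded in $W^{2,p}$. With $1/s=1/q+1/p_0$, the norms $\|e_w\|_{W^{1,s}}$ and $\|w-w^0\|_{L^s}$ are $O(z_j)$. The same holds for $v$ with $1/s=1/q+1/p$.

Inserting $V=(H_0+i)Z$ and integrating by parts in $x$, one gets
\[
|(u_1,Xu_2)|\le Cz_j\|u_1\|_{W^{1,r_1}(\Omega_j^1)}\|u_2\|_{W^{1,r_2}(\Omega^1_j)}\quad\text{if }1/q+1/r_1+1/r_2\le1.
\]
By \eqref{exp}, $(e_w,Xv)$ and $(w^0,Xe_v)$ are therefore $O(z_j^2)$. Thus
\[
(w,Xv)=(w^0,Xv^0)-(w^0,\beta XZv)-(\beta Zw,Xv)+O(z_j^2).
\]
In the two terms containing $Z$ we may replace $w,v$ by $w^0,v^0$. By H\"older's inequality and \eqref{exp}, the error is again $O(z_j^2)$. Hence
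\[
(w,Xv)=\big(w^0,\omega[V_j-\beta V_jZ-\beta(V_jZ)^*]v^0\big)+O(z_j^2).
\]
As $p>d$, products of components of $\overline{w^0}$ and $v^0$ are bounded in $W^{2,2}(\Omega_j^1)$. Duality in the variable $x$ gives \eqref{form}.

$(ii)$ It suffices to treat $\omega$ as in $(i)$. By \eqref{form} and Lemma \ref{l1}\,$(i)$,
\[
\big\|\cR_\beta\mathsf m\,\omega V_j\cR_\beta^{d+1}u\big\|\le Ca_j\|Yu\|,\qquad
Yu=\big(\chi_{\Omega_j^4}\cD_\beta^l\cR_\beta^{d+1}u\big)_{0\le l\le d+1}.
\]
The operator on the left thus factors through $Y$, and $\|Y\|_{\cB_1}\le C$ by Lemma \ref{l1}\,$(ii)$. This proves \eqref{tr1}.

For \eqref{tr2} take $\beta\equiv s$, so that $\cD_\beta^2=-\partial_t^2+A_s^2$. Let $Eu=\phi(t)u(x)$, where $\phi\in C_0^\infty((-1,1))$ has $L^2$-norm one. Then $V_j=E^*\chi_{[-1,1]}(t)V_jE$, and $(-\partial_t^2+A_s^2+I)^lE(A_s^2+I)^{-l}$ is bounded for every $l$. Now use \eqref{tr1}.
\end{proof}

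By \eqref{tr2} and the cyclicity of the trace, \eqref{xi} converges absolutely and defines a tempered distribution whenever \eqref{V} holds.

\section{The Trace Class Criterion}\label{s3}

We use Krein's theorem in the following form (\cite{BS75}, \cite{Pe85}). Let $S_1,S_2$ be self-adjoint, with spectra in a compact interval $I$, and let $S_2-S_1\in\cB_1$. Then there is a $\xi\in L^1(I)$ such that, for all $\psi\in C^{1,\varepsilon}(I)$, $\varepsilon>0$,
\begin{equation}\label{krein}
\psi(S_2)-\psi(S_1)\in\cB_1,\qquad \tr(\psi(S_2)-\psi(S_1))=\int_I\xi\,\psi'.
\end{equation}
Apply this to $S_l=(\bH_l-\lambda)^{-k}$ or to $S_l=e^{-\tau\bH_l}$. If one of the indices is defined, it follows that $f(\bH_2)-f(\bH_1)\in\cB_1$ for all $f\in C_0^\infty(\R)$. The passage from one value of $\lambda<0$ to another is effected by a function $\psi\in C^{1,1/k}$, so the choice of $\lambda$ is immaterial. Likewise, $W_{\rm sg}$ is defined whenever some $W_{k,r}$ is.

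Integration by parts gives $\|D_b^-u\|^2-\|D_b^+u\|^2=2(u,b'Vu)$. Hence
\begin{equation}\label{diff}
\bH_2=\bH_1+2b'V,\qquad \dom(\bH_2)=\dom(\bH_1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{tA}\,$(i)$]
Choose $t_0$ with $b'(t_0)\ne0$. In this proof, a family of functions $u_j$ on $\Omega_j^3$ is said to lie in $\ell^rX$ if $(\|u_j\|_{X(\Omega_j^\rho)})_j\in\ell^r$ for all $\rho<3$. An exponent written $p-$ means that the statement holds for every exponent in $(1,p)$.

\emph{Step 1: Local frames of bounded energy.} Let $\phi\in C_0^\infty(\R^d)$ equal $1$ on $\Omega_0^3$, and put $\phi_j(t,x)=\phi(t,x-j)I_N$. The kernels of $(\cD_0\pm i\mu)^{-1}$ have $L^1$-norm $c/\mu$. By the Neumann series, for large $\mu$,
\begin{equation}\label{Linf}
\|(\cD_b\pm i\mu)^{-1}u\|_\infty\le C\mu^{-1}\|u\|_\infty,\quad u\in L^2\cap L^\infty.
\end{equation}
Put $f_0(\lambda)=\mu^2/(\lambda+\mu^2)$. Then
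\[
f_0(\cD_b^2)-I=-\tfrac12\big[(\cD_b+i\mu)^{-1}+(\cD_b-i\mu)^{-1}\big]\cD_b .
\]
So we can fix $\mu$ such that $\|f_0(\bH_1)^d\phi_j-\phi_j\|_\infty\le1/4$ for all $j$. Let $f\in C_0^\infty(\R)$ agree on $[0,\infty)$ with $f_0^d$ times a cutoff equal to one on $[0,L]$. By Lemma \ref{l1}\,$(i)$, $\sup_j\|(f-f_0^d)(\bH_1)\phi_j\|_\infty\to0$ as $L\to\infty$. For large $L$, the matrix functions $v_j=f(\bH_1)\phi_j$ thus satisfy
\begin{equation}\label{frame}
|v_j-I_N|\le1/2\ \text{ on }\Omega_j^3.
\end{equation}
By the same lemma, $\sup_j\|v_j\|_{L^\infty(\R^d)}<\infty$ and $\sup_jN_r^+(v_j;\Omega_j^3)<\infty$ for all $r<\infty$.

\emph{Step 2: $Z\in\ell^2(L^{4-})$.} By \eqref{diff},
\[
2b'Vf(\bH_1)=\bH_2[f(\bH_1)-f(\bH_2)]+[\bH_2f(\bH_2)-\bH_1f(\bH_1)].
\]
The hypothesis therefore gives $X=(\bH_2+\mu^2)^{-1}b'Vf(\bH_1)\in\cB_1$. Put $y_j=X\phi_j$ and $h_j=D_b^-y_j$, so that
\begin{equation}\label{eq}
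D_0^+h_j=b'Vv_j-bVh_j-\mu^2y_j .
\end{equation}
The cubes $\Omega_j^3$ have bounded overlap, and so do the supports of the $\phi_j$. Applying the Cauchy--Schwarz inequality to each term of the Schmidt expansion of $X$ gives
\[
\sum_j\|y_j\|_{L^2(\Omega_j^3)}\le C\|X\|_{\cB_1}.
\]
By \eqref{Linf}, $y_j$ and $h_j$ are uniformly bounded, and in particular $y_j\in\ell^2L^4$. By \eqref{eq} and \eqref{ell}, $h_j\in\ell^\infty W^{1,\infty-}$. Lemma \ref{l2} now gives $h_j\in\ell^2L^{4-}$.

Multiply \eqref{eq} on the right by $v_j^{-1}$. This shows that $b'V-D_0^+(h_jv_j^{-1})\in\ell^2L^{4-}$. Integrate in $t$ against a $\theta\in C_0^\infty((t_0-1,t_0+1))$ with $\int\theta b'=1$. We obtain $V\in\ell^2(W^{-1,4-})$, and hence $Z\in\ell^2(L^{4-})$.

\emph{Step 3: The two conditions.} Write $\equiv$ for equality modulo $\ell^1W^{-2,2}$. Sobolev's inequality gives $\ell^1L^{2-}\subset\ell^1W^{-1,2}$. By \eqref{cor}, $Vu_j=D_0^+(Zu_j)-\varrho_j$, so Step 2 yields
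\begin{equation}\label{negl}
u_j\in\ell^2W^{1,4-}\quad\Longrightarrow\quad Vu_j\equiv0 .
\end{equation}
Put $g_j=h_j-b'Zv_j$. By \eqref{eq} and \eqref{cor}, both $g_j$ and $D_0^+g_j$ lie in $\ell^2L^{4-}$. Thus $g_j\in\ell^2W^{1,4-}$. Lemma \ref{l3} gives
\[
v_j=v_j^0-bZv_j+e_j,\qquad v_j^0\in\ell^\infty W^{2,\infty-},\qquad e_j\in\ell^2W^{1,4-}\cap\ell^\infty W^{1,\infty-}.
\]
On the other hand, $D_0^+h_j=-\Delta y_j+D_0^+(bVy_j)\equiv0$. From \eqref{eq} and \eqref{negl} we obtain
\[
0\equiv b'Vv_j-bVh_j\equiv b'Vv_j^0-2bb'VZv_j\equiv(b'V-2bb'VZ)v_j^0 .
\]
The last step uses $VZ(v_j-v_j^0)\in\ell^1L^{2-}$.

The differences $v_j-v_j^0$ lie in $\ell^2L^2\cap\ell^\infty W^{1,\infty-}$, so their suprema over $\Omega_j^2$ tend to zero. By \eqref{frame}, for large $|j|$ the inverses $(v_j^0)^{-1}$ exist and are bounded in $W^{2,p}(\Omega_j^2)$. They are therefore uniformly bounded multipliers of $W^{-2,2}(\Omega_j^2)$. Consequently,
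\[
\sum_j\|b'V-2bb'VZ\|_{W^{-2,2}(\Omega_j^2)}<\infty.
\]
The functions $b'$ and $bb'$ are linearly independent on $(t_0-1,t_0+1)$. Integrating against two suitable test functions of $t$ gives \eqref{V}.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem \ref{tA}\,$(ii)$]
We apply \eqref{tr1} at every scale. For $\mu\ge1$ let $V^\mu=\mu^{-1}V(\dott/\mu)$. We claim that
\begin{equation}\label{scale}
\sum_ja_j(V^\mu)\le C\mu^{n+1}.
\end{equation}
By H\"older's inequality, the map $u\mapsto u(\dott/\mu)$ has norm $O(\mu^n)$ on $\ell^1(L^2)$ and $O(\mu^{n/2})$ on $\ell^2(L^q)$. Writing $u=(1-\Delta)y$ shows that its norm on $\ell^1(W^{-2,2})$ is $O(\mu^{n+2})$. The corrector of $V^\mu$ is $Z_\mu(\dott/\mu)$, where
\[
Z_\mu=(H_0+i\mu)^{-1}V=Z-i(\mu-1)(H_0+i\mu)^{-1}Z .
\]
The kernel of $\mu(H_0+i\mu)^{-1}$ has $L^1$-norm independent of $\mu$. Hence $Z_\mu$ is bounded in $\ell^2(L^q)$. Since $Z=(H_0+i)y$ with $y\in\ell^1(L^2)$, also $\|Z_\mu-Z\|_{\ell^1(L^2)}\le C\mu$. These bounds give \eqref{scale}.

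The unitary dilation by $\mu$ takes $\mu^{-1}\cD_b$ to the operator built from $b(\dott/\mu)$ and $V^\mu$. It takes $\mu^{-1}b'V$ to $b'(\dott/\mu)V^\mu$. As $b',b''\in L^1$, one has $\|b'(\dott/\mu)\|_{\ell^1(L^\infty)}\le C\mu$. So \eqref{tr1} and \eqref{scale} imply
\begin{equation}\label{dyad}
\big\|(\bH_2+\mu^2)^{-1}b'V\,E_{\bH_1}([0,\mu^2])\big\|_{\cB_1}\le C\mu^{n+1},
\end{equation}
and likewise with $\bH_1$ and $\bH_2$ interchanged. By \eqref{diff},
\begin{equation}\label{tele}
(\bH_1+1)^{-k}-(\bH_2+1)^{-k}=2\sum_{l=1}^k(\bH_2+1)^{-l}\,b'V\,(\bH_1+1)^{l-k-1}.
\end{equation}
Split the spectra of $\bH_1^{1/2}$ and $\bH_2^{1/2}$ into $[0,1]$ and the intervals $(\mu/2,\mu]$, $\mu=2,4,\dots$. In \eqref{tele}, collect the blocks for which the lower of the two intervals ends at $\mu$. By \eqref{dyad}, their sum has trace norm $O(\mu^{n+1-2k})$. This is summable over $\mu$ if $2k>n+1$.
\end{proof}

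\begin{proof}[Proof of Theorem \ref{tA}\,$(iii)$]
Let $\gamma_{t,j}u$ be the restriction of $u(t,\dott)$ to $Q_j^1$. For $1\le r\le\infty$ and $\mu\ge1$,
\[
\|\gamma_{t,j}E_{\cD_b}([-\mu,\mu])\|_{\cB_r}\le C\mu^{1/2+n/r}.
\]
For $r=\infty$ this follows from $\|u(t,\dott)\|^2\le2\|u\|\,\|\partial_tu\|$. For $r=\mu=1$ it follows from the local trace theorem, \eqref{ell}, and Lemma \ref{l1}\,$(ii)$. For $r=1$ and general $\mu$, dilate: this produces a factor $\mu^{1/2}$ and turns $Q_j^1$ into $O(\mu^n)$ unit cubes. The remaining $r$ follow by interpolation.

Thus $\gamma_{t,j}\cR_b^l$ is uniformly bounded in $\cB_r$ if $2l-1/2>n/r$. Since $2k+1>n$, we may take $1/r=(2l-1/2)/(2k+1)$. The exponents belonging to $l$ and to $k+1-l$ are then conjugate. Insert the form identity $b'V=\sum_j\int dt\,b'(t)\gamma_{t,j}^*V_j\gamma_{t,j}$ into \eqref{tele}. Each term then has trace norm at most $C\|b'\|_{L^1}\sum_j\|V_j\|_\infty$.
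\end{proof}

\begin{example}\label{ex}
$(i)$ If $V\in\ell^1(W^{-1,2})$, then $Z\in\ell^1(L^2)$, and \eqref{V} holds.

$(ii)$ Let $V=vM$, with $v$ real and $M\neq0$ a constant Hermitian matrix. Then \eqref{V} is equivalent to $v\in\ell^1(W^{-2,2})$. To see this, assume the latter and put $\phi=(1-\Delta)^{-1}v$. Then $\phi\in\ell^1(L^2)$, and $\nabla\phi\in\ell^2(L^q)$ for $q<4$ by Lemma \ref{l2}. Now $Z=-i(\alpha\cdot\nabla\phi+\phi)M$, and
\[
v\,\partial_k\phi=\tfrac12\partial_k\big(\phi^2+|\nabla\phi|^2\big)-\sum_l\partial_l(\partial_l\phi\,\partial_k\phi)\in\ell^1(W^{-2,2}).
\]

$(iii)$ For $v\ge0$, the condition in $(ii)$ forces $v\in L^1$. So $\langle x\rangle^{-\rho}I_N$ satisfies \eqref{V} exactly when $\rho>n$.

$(iv)$ Let $\Phi=\langle x\rangle^\kappa$, $\kappa>1$, and $v=\langle x\rangle^{-\rho}\cos\Phi$, $\rho\ge0$. For large $|j|$, the norm $\|\zeta_jv\|_{W^{-2,2}}$ is comparable to $|j|^{-\rho-2(\kappa-1)}$. Two integrations by parts give the upper bound, and testing against $\zeta_j\cos\Phi$ gives the lower one. So $vI_N$ satisfies \eqref{V} exactly when $\rho+2(\kappa-1)>n$.

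$(v)$ The second condition in \eqref{V} is not redundant in general. Let $V=\cos\Phi\,I_N+\sin\Phi\,\alpha_1$. Integration by parts gives, for large $|x|$,
\[
Z=i|\nabla\Phi|^{-2}(\alpha\cdot\nabla\Phi)(\sin\Phi\,I_N-\cos\Phi\,\alpha_1)+O(|\nabla\Phi|^{-2}).
\]
The leading non-oscillating part of $VZ$ is $(i/2)|\nabla\Phi|^{-2}[\alpha_1,\alpha\cdot\nabla\Phi]$. Hence $|\int V_jZ|\ge c|j|^{1-\kappa}$ for large $j$ in a cone about the $x_2$-axis. For $1+n/2<\kappa\le n+1$ the first condition in \eqref{V} holds and the second fails. \hfill$\diamond$
\end{example}

\begin{proof}[Proof of the second assertion of Theorem \ref{tA}\,$(ii)$]
Let $\mathcal X$ be the Banach space of real functions in $L^\infty\cap\ell^1(W^{-2,2})$. Let $\mathcal F(v)$ be the operator \eqref{tele} for $V=vI_N$. Suppose that $\mathcal F(v)\in\cB_1$ for all $v\in\mathcal X$. By Example \ref{ex}\,$(ii)$, it suffices to deduce that $2k>n+1$.

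The trace norm is lower semicontinuous under weak operator convergence. By Baire's theorem, $\|\mathcal F(v)\|_{\cB_1}\le C_0$ on some ball $\|v-v_0\|_{\mathcal X}<2\varepsilon$. Let $u\in C_0^\infty(\R^n)$ be real, with $\|u\|_{\ell^1(W^{-2,2})}\le\varepsilon$, and let $e_1$ be the unit vector in the $x_1$-direction. For large integers $L$ and $m$, the ball contains
\[
v=v_0+L^{-1}\sum_{l=1}^Lu(\dott-lme_1).
\]
As $m\to\infty$, each translate $v(\dott+lme_1)$ tends to $u/L$ weak-$*$ in $L^\infty$. By Rellich's theorem the associated resolvents converge weakly, hence strongly. Compress $\mathcal F(v)$ to $L$ disjoint balls centered at the points $(0,lme_1)$. Letting first $m$ and then the radius tend to infinity gives $L\|\mathcal F(u/L)\|_{\cB_1}\le C_0$. Letting $L\to\infty$ gives $\|\mathcal L(u)\|_{\cB_1}\le C_0$, where
\[
\mathcal L(u)=2\sum_{l=1}^k(1-\Delta)^{-l}\,b'u\,(1-\Delta)^{l-k-1}.
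\]

We may take $u=c\,\omega^2\zeta(x)\cos(\omega x_1)$, with $c>0$ independent of $\omega\ge1$. Compress $e^{-i\omega x_1}\mathcal L(u)$ to the frequencies $|p|<\omega$ in $\R^d$. The compression has a continuous kernel in Fourier space, and its trace is
\[
\frac{2N}{(2\pi)^d}\int u\,e^{-i\omega x_1}dx\ \sum_{l=1}^k\int_{|p|<\omega}\langle p+\omega e_1\rangle^{-2l}\langle p\rangle^{2(l-k-1)}dp .
\]
The first integral is $c\,\omega^2(1/2+o(1))$. The term $l=1$ then shows that $\int_{|p|<\omega}\langle p\rangle^{-2k}dp$ stays bounded as $\omega\to\infty$. Thus $2k>d$.
\end{proof}

\section{A Trace Formula}\label{s4}

For regular decaying potentials, the next result is a form of the principal trace formula of \cite{CLPS}. Our proof combines the usual homotopy argument for the McKean--Singer supertrace with finite propagation speed, used as in \cite{CGT}.

\begin{theorem}\label{t4}
Assume \eqref{V}. If $f\in C_0^\infty(\R)$ and $f(\bH_2)-f(\bH_1)\in\cB_1$, then
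\[
\tr\big(f(\bH_2)-f(\bH_1)\big)=\langle\xi(\dott;H,H_0),g_f\rangle,\qquad g_f(\nu)=\frac1\pi\int_\R f'(p^2+\nu^2)\,dp .
\]
\end{theorem}

\begin{proof}
\emph{Step 1: A double operator integral.} For the moment let $f$ be any Schwartz function on $[0,\infty)$. Write $f(a^2)=\int_0^\infty\check f(\tau)\cos(\tau a)\,d\tau$, with $\check f$ an even Schwartz function. For bounded $X$ put
\begin{equation}\label{T1}
\cT_f^\beta(X)=-\int_0^\infty d\tau\,\check f(\tau)\int_0^\tau d\sigma\,\frac{\sin((\tau-\sigma)\cD_\beta)}{\cD_\beta}\,X\cos(\sigma\cD_\beta).
\end{equation}
This is the double operator integral with respect to $\cD_\beta$ with symbol $(f(a^2)-f(c^2))/(a^2-c^2)$; see \cite{BS03}. Let $m=2d+2$, and write $f(\lambda)=\psi((1+\lambda)^{-m})$ with $\psi\in C_0^\infty(\R)$ and $\psi'(r)=\int e^{iyr}\mu(y)\,dy$. Comparing symbols, we get a second representation:
\begin{equation}\label{T2}
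\cT_f^\beta(X)=-\sum_{l=1}^m\int_\R dy\,\mu(y)\int_0^1d\sigma\,e^{i\sigma y\cR_\beta^m}\,\cR_\beta^lX\cR_\beta^{m+1-l}\,e^{i(1-\sigma)y\cR_\beta^m}.
\end{equation}
One can choose $\psi$ so that $\|\mu\|_{L^1}$ is bounded by a fixed Schwartz seminorm $[f]$. In each term of \eqref{T2}, one power of $\cR_\beta$ is at least $1$ and the other exceeds $d+1$.

In Steps 2 and 3 assume that $\check f$ is supported in $[-L,L]$. The group $e^{i\tau\cD_\beta}$ has propagation speed one. So if $\Theta$ and $X$ are multiplication operators, \eqref{T1} shows that $\Theta\cT_f^\beta(X)$ depends only on $X$ and $\beta V$ within distance $L$ of $\operatorname{supp}\Theta$. Let $\sigma_1,\sigma_3$ be the Pauli matrices, acting on the two blocks of $\cD_\beta$. By \eqref{T2} and \eqref{tr1}, for every bounded interval $I$,
\begin{equation}\label{Tb}
\big\|\chi_I(t)\,\cT_f^{sb}(\sigma_1bV_j)\big\|_{\cB_1}\le C(1+|I|+L)[f]\,a_j,\quad s\in[0,1].
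\end{equation}

\emph{Step 2: Homotopy in the coupling constant.} Let $\Theta\in C_0^\infty(\R^d)$ and $Y_s=\cT_f^{sb}(\sigma_1bV)$. Put
\[
I_f(\Theta)=\tr\big(\Theta[f(\bH_1)-f(\bH_2)]\big)=\tr\big(\sigma_3\Theta f(\cD_b^2)\big).
\]
The derivative $\partial_sf(\cD_{sb}^2)$ is the double operator integral of $\sigma_1bV$ with symbol $(f(a^2)-f(c^2))/(a-c)$. It therefore equals $\cD_{sb}Y_s+Y_s\cD_{sb}$.

After multiplication by $\Theta$, we may cut off the argument $\sigma_1bV$ outside a large cube. Then $Y_s$, $\cD_{sb}Y_s$, and $Y_s\cD_{sb}$ are bounded in $\cB_1$ uniformly in $s$, by \eqref{T2} and Lemma \ref{l1}\,$(ii)$. This justifies cycling $\cD_{sb}$ under the trace. Now $\sigma_3$ anticommutes with $\cD_{sb}$, and the supertrace vanishes at $s=0$. Hence
\begin{align*}
I_f(\Theta)&=-\int_0^1\tr\big(\sigma_3[\cD_0,\Theta]Y_s\big)\,ds\\
&=\int_0^1\tr\big((\sigma_1\partial_t\Theta+i\sigma_3\sigma_1\,\alpha\cdot\nabla\Theta)Y_s\big)\,ds .
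\end{align*}

Let $\theta$ be smooth, equal to $0$ for $t\le-1$ and to $1$ for $t\ge1$. Let $\phi\in C_0^\infty(\R^n)$ with $\phi(0)=1$, and put
\[
\Theta_{T,\rho}(t,x)=[\theta(t+T)-\theta(t-T)]\,\phi(x/\rho).
\]
By \eqref{Tb} and $\sum_ja_j<\infty$,
\begin{equation}\label{bdry}
\lim_{\rho\to\infty}I_f(\Theta_{T,\rho})=\int_0^1ds\sum_j\tr\big([\theta'(t+T)-\theta'(t-T)]\,\sigma_1\cT_f^{sb}(\sigma_1bV_j)\big).
\end{equation}

\emph{Step 3: The boundary terms.} By \eqref{Tb}, we may let $T\to\infty$ in \eqref{bdry} for fixed $s$ and $j$. After a translation in $t$, the two terms involve $b(\dott\mp T)$ only on a fixed compact interval. Cut off the argument of $\cT_f$ outside that interval, and extend the function in the superscript by constants. It then converges uniformly, so the operators $\cR$ converge in norm. By the uniform bound of Lemma \ref{l1}\,$(ii)$, $\chi_\Omega\cR^l$ converges in $\cB_1$ for $l>d$. Formula \eqref{T2} now shows that the summand in \eqref{bdry} tends to
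\[
-\tr\big(\theta'\sigma_1\cT_f^{s}(\sigma_1V_j)\big),
\]
where the superscript is the constant function $s$.

For this constant function, $\cD_s^2=-\partial_t^2+A_s^2$. Thus $\sigma_1\cT_f^s(\sigma_1V_j)$ consists of two copies of a Fourier multiplier in $t$. Its symbol is \eqref{T2} with $X=V_j$ and with $(p^2+A_s^2+I)^{-1}$ in place of $\cR_\beta$. This symbol has trace norm $O(\langle p\rangle^{-2})$ and trace $\tr(V_jf'(p^2+A_s^2))$. As $\int\theta'=1$, the limit equals $-\tr(V_jg_f(A_s))$. We have shown that
\begin{equation}\label{itl}
\lim_{T\to\infty}\lim_{\rho\to\infty}I_f(\Theta_{T,\rho})=-\langle\xi(\dott;H,H_0),g_f\rangle .
\end{equation}

\emph{Step 4: General $f$.} A dyadic decomposition of $\check f$ gives $f=\sum_{\nu\ge1}f_\nu$ in the Schwartz topology, with $\operatorname{supp}\check f_\nu\subset[-2^\nu,2^\nu]$ and $\sum_\nu2^\nu[f_\nu]<\infty$. By Lemma \ref{l1}\,$(ii)$, $I_f(\Theta)=\sum_\nu I_{f_\nu}(\Theta)$. By \eqref{Tb}, the $\nu$th term is at most $C_T2^\nu[f_\nu]$ for $\rho\ge1$. Its limit \eqref{bdry} is at most $C2^\nu[f_\nu]$, uniformly in $T$. So \eqref{itl} holds for $f$. If $f(\bH_1)-f(\bH_2)\in\cB_1$, the left side of \eqref{itl} is the trace of this operator.
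\end{proof}

\section{Analysis of $\xi(\dott;H,H_0)$ Near Zero}\label{s5}

In this section we assume \eqref{V}. We remove the high frequencies by a Feshbach-type reduction, which leaves a trace class interaction with an integrable kernel. The zero of the resulting determinant is then isolated by a finite-rank perturbation, in the spirit of Jensen and Nenciu \cite{JN}. The use of indices of pairs of projections to express spectral shift functions goes back to Gesztesy and Makarov \cite{GM} and Pushnitski (see \cite{Pu11}).

Write $\Sigma=|H_0|^{1/2}$ and $R_0(z)=(H_0-z)^{-1}$. Let $\mathbb D$ be the open unit disk and $\mathbb D_+=\{z\in\mathbb D:\im z\ge0\}$. Choose $\eta\in C_0^\infty((-2,2))$ with $0\le\eta\le1$ and $\eta=1$ on $[-1,1]$. For a number $\Lambda>2+\|V\|_\infty$, to be fixed below, put
\[
\Pi=\eta(|H_0|/\Lambda),\qquad\wt\Pi=\eta(|H_0|/2\Lambda),\qquad\text{so that }\ \wt\Pi\Pi=\Pi .
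\]

\begin{lemma}\label{lK}
There is a compact self-adjoint operator $K$ with $(u,Vv)=(\Sigma u,K\Sigma v)$ for all $u,v\in W^{1/2,2}$.
\end{lemma}

\begin{proof}
Since $2n/(n-1)\le4$, Sobolev's inequality gives
\[
\|\Pi u\|_{\ell^4(C^2)}+\|(I-\Pi)u\|_{\ell^2(W^{1/2,2})}\le C\|\Sigma u\| .
\]
We have $\|V_j\|_{W^{-2,2}}\le a_j$, and $\|V_j\|_{W^{-1/2,2}}\le Ca_j^{1/4}$ by interpolation. Moreover, $V_j(\dott+j)\to0$ weak-$*$ in $L^\infty$. By Rellich's theorem, the norm $\varepsilon_j$ of $V_j\colon W^{1/2,2}\to W^{-1/2,2}$ tends to zero.

Split $u$ and $v$ by means of $\Pi$. Use these three bounds for the low-low, mixed, and high-high terms, respectively. With $\tau_L=\sum_{|j|>L}a_j$, H\"older's inequality yields
\[
\sum_{|j|>L}|(u,V_jv)|\le C\Big(\tau_L+\tau_L^{1/4}+\sup_{|j|>L}\varepsilon_j\Big)\|\Sigma u\|\,\|\Sigma v\| .
\]
Each single $V_j$ defines a compact form on $\dot W^{1/2,2}$, so the lemma follows.
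\end{proof}

The operator $S(z)=(I-\Pi^2)R_0(z)$ is analytic in $\mathbb D$. Its symbol is $\Lambda^{-1}\sigma(p/\Lambda)$, where $\sigma$ ranges over a bounded set of symbols of order $-1$. So its kernel has norm $O(1/\Lambda)$ in $L^1((1+|x|)^{n+1}dx)$. Fix $\Lambda$ so large that this norm times $\|V\|_\infty$ is at most $1/2$. Define
\[
\Xi_s(z)=(I+sS(z)V)^{-1}\Pi,\qquad B_s(z)=s\Pi V\Xi_s(z).
\]
Then $B_s(z)^*=B_s(\bar z)$, and
\begin{equation}\label{dB}
\partial_sB_s(z)=\Xi_s(\bar z)^*V\Xi_s(z),\qquad \partial_zB_s(0)=-s^2\,\Xi_s(0)^*V(I-\Pi^2)H_0^{-2}V\Xi_s(0)\le0 .
\end{equation}
Let $\varkappa(x)=(1+|x|)^{-n-1}$, and define $w>0$ by $w^2=\varkappa+\sum_ja_j\varkappa(\dott-j)$. Then $w\in L^2\cap L^\infty$.

\begin{lemma}\label{lB}
Uniformly in $s\in[0,1]$ and $z\in\mathbb D$, the operator $\Xi_s(\bar z)^*V_j\Xi_s(z)$ has trace norm at most $Ca_j$, and its kernel is bounded by $Ca_j\varkappa(x-j)\varkappa(x'-j)$. Moreover, $B_s(z)=wU_s(z)w$, where $U_s(z)$ is uniformly bounded, analytic in $z$, and uniformly Lipschitz in $s$. One has $U_s(0)=U_s(0)^*$ and $\partial_zU_s(0)\le0$.
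\end{lemma}

\begin{proof}
Let $u=\Xi_s(z)\phi$. Since $\varkappa(x-y)\le\varkappa(x)(1+|y|)^{n+1}$, the Neumann series gives
\begin{equation}\label{Xi}
|u|\le C\,\varkappa*|\phi| .
\end{equation}
Applying $H_0-z$ to $u=\Pi\phi-sS(z)Vu$, one finds
\[
(A_s-z)u=(H_0-z)\Pi\phi+s\Pi^2Vu .
\]
The right side and its gradient are also bounded by $C\varkappa*|\phi|$. By \eqref{ell}, the norms of $u$ and $A_su$ in $W^{1,p}(Q_j^3)$ are at most $C(\varkappa*|\phi|)(j)$. Apply \eqref{form} with $\beta\equiv s$ to functions independent of $t$:
\begin{equation}\label{Bj}
|(\phi',\Xi_s(\bar z)^*V_j\Xi_s(z)\phi)|\le Ca_j\,(\varkappa*|\phi'|)(j)\,(\varkappa*|\phi|)(j).
\end{equation}
This gives the kernel bound. The operator is unchanged when multiplied on both sides by $\wt\Pi$. It is therefore the integral of its kernel against the rank-one operators built from $\wt\Pi\delta_x$ and $\wt\Pi\delta_{x'}$, which gives the trace norm bound.

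By the Cauchy--Schwarz inequality, the right sides of \eqref{Bj} sum to at most $C\|w\phi'\|\,\|w\phi\|$. The claims about $U_s(z)$ now follow from \eqref{dB}, because multiplication by $w$ has dense range.
\end{proof}

We next record some algebraic identities. Let $\Phi\colon\C^r\to L^2$ satisfy $\Pi\Phi=\Phi$; the case $\Phi=0$ is allowed. For $z\in\mathbb D\setminus\R$ put
\[
\wh V=sV+\Phi\Phi^*,\quad \wh B=B_s+\Phi\Phi^*,\quad \wh R=(H_0+\wh V-z)^{-1},\quad T=\wh V(I+R_0\wh V)^{-1}=\wh V-\wh V\wh R\wh V .
\]
Since $S\Phi=0$ and $\Phi^*S=0$, we have $\wh B=\Pi\wh V(I+S\wh V)^{-1}\Pi$. Using $R_0-S=\Pi R_0\Pi$, one obtains
\begin{equation}\label{Tm}
\wh B-\Pi T\Pi=\wh BR_0\Pi T\Pi,\qquad\text{hence}\qquad(I+\wh BR_0)^{-1}=I-\Pi T\Pi R_0 .
\end{equation}
In the same way, $\wh R-(I+S\wh V)^{-1}S=(I+R_0\wh V)^{-1}\Pi R_0\,\Xi_s(\bar z)^*$ and $(I+R_0\wh V)\Xi_s(z)=\Pi(I+R_0\wh B)$. Therefore
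\begin{equation}\label{fesh}
\wh R=(I+sSV)^{-1}S+\Xi_s(z)R_0(I+\wh BR_0)^{-1}\Xi_s(\bar z)^* .
\end{equation}

By Lemma \ref{lB} and \eqref{Tm}, the determinant
\[
\Delta_s(z)=\det\big(I+B_s(z)R_0(z)\big),\quad z\in\mathbb D\setminus\R,
\]
is well defined and nonzero. Fix $\ln\Delta_s(z)$ by continuity in $s$, starting from $\ln\Delta_0=0$. It is analytic in $z$, and $\ln\Delta_s(\bar z)=\overline{\ln\Delta_s(z)}$.

\begin{lemma}\label{lHS}
If $\wt g\in C_0^\infty(\mathbb D)$ is an almost analytic extension of $g$, then
\[
\langle\xi(\dott;H,H_0),g\rangle=\frac1\pi\int_{\mathbb D}\bar\partial\wt g(z)\ln\Delta_1(z)\,d^2z .
\]
\end{lemma}

\begin{proof}
Insert \eqref{fesh}, with $\Phi=0$, into the Helffer--Sj\"ostrand formula
\[
g(A_s)=\frac1\pi\int\bar\partial\wt g(z)(A_s-z)^{-1}d^2z .
\]
The first term of \eqref{fesh} is analytic in $\mathbb D$ and drops out. By \eqref{Xi}, $\chi_{Q_j^1}\Xi_s(z)$ is Hilbert--Schmidt. By \eqref{Tm}, $\|R_0(I+B_sR_0)^{-1}\|\le C|\im z|^{-3}$. Hence
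\[
\tr(V_jg(A_s))=\frac1\pi\int\bar\partial\wt g(z)\,\tr\big(\Xi_s(\bar z)^*V_j\Xi_s(z)\,R_0(I+B_sR_0)^{-1}\big)\,d^2z .
\]
Lemma \ref{lB} allows us to sum over $j$ under the integral. By \eqref{dB}, the traces add up to $\partial_s\ln\Delta_s(z)$. It remains to integrate in $s$.
\end{proof}

By Lemma \ref{lA}, the kernel of $\wt\Pi^2R_0(z)$ is uniformly bounded and pointwise continuous in $z\in\mathbb D_+$. So $\Gamma(z)=w\wt\Pi^2R_0(z)w$ is continuous on $\mathbb D_+$ in the Hilbert--Schmidt norm. The kernel of $B_s(z)$ has a majorant in $L^1(\R^{2n})$. Thus
\begin{equation}\label{det2}
\Delta_s(z)={\det}_2\big(I+U_s(z)\Gamma(z)\big)\exp\tr\big(B_s(z)\wt\Pi^2R_0(z)\big)
\end{equation}
extends continuously to $[0,1]\times\mathbb D_+$. It vanishes exactly where $I+U_s(z)\Gamma(z)$ is not invertible. We denote by $n_-(E)$ the number of negative eigenvalues of a Hermitian matrix $E$.

\begin{lemma}\label{lF}
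Let $s_0\in[0,1]$ and $r=\dim\ker(J+s_0K)$. In a neighborhood of $(s_0,0)$ in $[0,1]\times\mathbb D_+$,
\begin{equation}\label{fac}
\Delta_s(z)=\wh\Delta_s(z)\det\big(I_r-M_s(z)\big),
\end{equation}
where $\wh\Delta$ and the $r\times r$ matrix $M$ are continuous and have the following properties.\\
$(i)$ $\wh\Delta_s(z)\neq0$, $\wh\Delta_s(0)\in\R$, and $\im M_s(z)\ge0$.\\
$(ii)$ $I_r-M_s(0)$ is Hermitian, vanishes for $s=s_0$, and is invertible for $s\ne s_0$. The sum $\iota(J+sK)+n_-(I_r-M_s(0))$ does not depend on $s$.\\
$(iii)$ There are matrices $q_y\ge cI_r>0$, $0<y<1$, such that
\[
q_{|z|}^{-1/2}\big(I_r-M_{s_0}(z)\big)q_{|z|}^{-1/2}=-z(I_r+o(1))\quad\text{as }z\to0\text{ in }\mathbb D_+ .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: Removing the kernel.} Let $\mathcal N=\ker(J+s_0K)$. Suppose that the Fourier transform of some $u\in\mathcal N$ vanishes for $|p|<\Lambda$. Then $\psi=\Sigma^{-1}u\in L^2$ and $H_0\psi=-s_0V\psi$. This gives $\Lambda\|\psi\|\le\|V\|_\infty\|\psi\|$, so $u=0$.

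We can therefore choose $\Psi\colon\C^r\to L^2$, whose columns have Fourier transforms in $C_0^\infty(\{0<|p|<\Lambda\})$, such that $\Psi^*\colon\mathcal N\to\C^r$ is bijective. Put
\[
\Phi=\Sigma\Psi,\qquad\wh K_s=sK+\Psi\Psi^* .
\]
If $(J+\wh K_{s_0})u=0$, pairing with $\mathcal N$ gives $\Psi^*u=0$. Then $u\in\mathcal N$, and so $u=0$. Thus $J+\wh K_s$ is invertible for $s$ near $s_0$.

Let $\Phi_1=w^{-1}\Phi$, which maps into $L^2$, and put $\wh U=U_s+\Phi_1\Phi_1^*$. Define $\wh\Delta_s=\det(I+\wh BR_0)$. As in \eqref{det2}, it extends continuously to $\mathbb D_+$. For $\im z>0$, \eqref{fac} holds with
\begin{equation}\label{M}
M_s(z)=\Phi^*R_0(I+\wh BR_0)^{-1}\Phi=\Phi^*\wh R\,\Phi=\Phi_1^*\Gamma(I+\wh U\Gamma)^{-1}\Phi_1 .
\end{equation}
The second equality follows from \eqref{Tm}, and shows that $\im M_s\ge0$.

\emph{Step 2: The limit along the imaginary axis.} Put $J_y=|H_0|R_0(iy)$. As $y\downarrow0$, both $J_y$ and $J_y^*$ tend strongly to $J$. Since $n\ge2$, the operator $Y=w\wt\Pi\Sigma^{-1}$ is Hilbert--Schmidt, and $\Gamma(iy)=YJ_yY^*$. Hence, with $L_y=Y^*\wh U(iy)Y$,
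\[
\wh\Delta_s(iy)=\det(I+L_yJ_y)\longrightarrow\det(I+L_0J)=\wh\Delta_s(0).
\]
This number is real, because $L_0$ and $J$ are self-adjoint.

As forms on $W^{1/2,2}$, one has $\wh V=\Sigma\wh K_s\Sigma$ and $\wh B(iy)=\Sigma L_y\Sigma$. Since $\wh K_s$ is compact, $I+J_y\wh K_s$ converges in norm to the invertible operator $I+J\wh K_s$. For small $y$, therefore,
\[
\Pi T(iy)\Pi=\Sigma N_y\Sigma,\qquad N_y=\Pi\wh K_s(I+J_y\wh K_s)^{-1}\Pi .
\]
Now \eqref{Tm} reads $L_y-N_y=L_yJ_yN_y$. In the limit, $(I+L_0J)(I-N_0J)=I$, and so $\wh\Delta_s(0)\ne0$. Consequently $I+\wh U\Gamma$ is invertible near $(s_0,0)$, and \eqref{M} extends continuously. This proves $(i)$.

Similarly, $M_s(iy)=\Psi^*(I+J_y\wh K_s)^{-1}J_y\Psi$, which gives
\[
M_s(0)=\Psi^*(J+\wh K_s)^{-1}\Psi .
\]
For $u\in\mathcal N$ one has $(J+\wh K_{s_0})u=\Psi\Psi^*u$. Hence $M_{s_0}(0)=I_r$.

For $0<\tau\le1$, the kernels of $J+\wh K_s-\tau\Psi\Psi^*$ and of $I_r-\tau M_s(0)$ have the same dimension. Since $JK$ is compact, $J+sK$ is invertible for $s\ne s_0$ near $s_0$. Taking $\tau=1$ shows that the same is true of $I_r-M_s(0)$. As $\tau$ increases, eigenvalues of $J+\wh K_s-\tau\Psi\Psi^*$ cross zero strictly downward, because $\Psi^*$ is injective on the kernel. Counting the crossings in $(0,1)$ gives the Birman--Schwinger relation
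\[
\iota(J+sK)=\iota(J+\wh K_s)-n_-(I_r-M_s(0)).
\]
As $\iota$ is locally constant on invertible operators, $(ii)$ follows.

\emph{Step 3: The expansion at $s=s_0$.} Put $\varphi_1=(I+\wh U(0)\Gamma(0))^{-1}\Phi_1$ and $\varphi=w\varphi_1$. The columns of $\varphi$ lie in $L^1\cap L^2$. By Lemma \ref{lA}, $\|\Gamma(z)-\Gamma(0)\|^2=o(|z|)$. Expanding the last expression in \eqref{M} to first order gives
\[
M_{s_0}(z)-I_r=\varphi_1^*[\Gamma(z)-\Gamma(0)]\varphi_1-z\,\varphi_1^*\Gamma(0)\,\partial_zU_{s_0}(0)\,\Gamma(0)\varphi_1+o(|z|).
\]
By \eqref{green}, the right side equals $z(q_{|z|}+E_z+o(1))$, where
\begin{align*}
q_y&=\varphi^*\wt\Pi^2(H_0^2+y^2)^{-1}\varphi-\varphi_1^*\Gamma(0)\,\partial_zU_{s_0}(0)\,\Gamma(0)\varphi_1,\\
E_z&=\iint\varphi(x)^*k_z(x-x')\varphi(x')\,dx\,dx' .
\end{align*}
Both terms of $q_y$ are nonnegative, and $q_y$ increases as $y$ decreases. If $\wt\Pi\varphi c=0$ for some $c\in\C^r$, then $\Gamma(0)\varphi_1c=0$, and so $c=M_{s_0}(0)c=0$. Thus $q_y\ge q_1>0$.

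It remains to show that $q_{|z|}^{-1/2}E_zq_{|z|}^{-1/2}\to0$. For $n\ge3$ this is clear, since $E_z\to0$. For $n=2$, Lemma \ref{lA} and dominated convergence give
\[
E_z=m^*k_z(0)m+o(1),\qquad m=\int\varphi(x)\,dx .
\]
So it suffices to prove that $mq_y^{-1/2}\to0$. Let $c$ be a limit of vectors $q_{y_\nu}^{-1/2}e_\nu$, with $|e_\nu|=1$ and $y_\nu\downarrow0$. By monotonicity, $(c,q_yc)\le1$ for every $y$. The Fourier transform $(\varphi c)^\wedge$ is continuous, and letting $y\downarrow0$ gives
\[
\int_{|p|<1}|(\varphi c)^\wedge(p)|^2|p|^{-2}\,d^2p<\infty .
\]
Hence $(\varphi c)^\wedge(0)=0$, that is, $mc=0$. This proves $(iii)$.
\end{proof}

\begin{theorem}\label{t5}
If \eqref{V} holds, then assertion $(i)$ of Theorem \ref{tB} holds.
\end{theorem}

\begin{proof}
For an invertible matrix $E$ with $\im E\le0$, let $\Arg E$ be the sum of the arguments of its eigenvalues, taken in $[-\pi,0]$. This is a continuous branch of $\arg\det E$. It is unchanged under $E\mapsto PEP$ with $P>0$, since $P$ can be joined to the identity through positive matrices. If $E$ is Hermitian, $\Arg E=-\pi n_-(E)$.

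Fix $s_0$, and take the neighborhood in Lemma \ref{lF} to be the product of an interval and a half-disk. There, for $\im z>0$,
\[
\im\ln\Delta_s(z)=\arg\wh\Delta_s(z)+\Arg(I_r-M_s(z)),
\]
with a branch of $\arg\wh\Delta$ that is continuous on the whole neighborhood. By Lemma \ref{lF}\,$(i)$, $\arg\wh\Delta_s(0)=\pi c_0$ with an integer $c_0$ independent of $s$. By Lemma \ref{lF}\,$(iii)$, $\ln\Delta_{s_0}$ extends continuously to a punctured neighborhood of $0$ in $\mathbb D_+$, and
\begin{equation}\label{arg}
|\ln\Delta_{s_0}(z)|\le C\ln(1/|z|),\qquad \im\ln\Delta_{s_0}(z)=\pi c_0+r(\arg z-\pi)+o(1).
\end{equation}
As $s_0$ was arbitrary, the limits
\[
\xi_\pm(s)=\lim_{\lambda\to0\pm}\pi^{-1}\im\ln\Delta_s(\lambda+i0)
\]
exist for every $s\in[0,1]$, and $\xi_+(s)=\xi_-(s)-\dim\ker(J+sK)$.

For $s$ near $s_0$ we have $\xi_-(s)=c_0-n_-(I_r-M_s(0))$. This follows from continuity at $z=0$ if $s\ne s_0$, and from \eqref{arg} if $s=s_0$. By Lemma \ref{lF}\,$(ii)$, the difference $\xi_-(s)-\iota(J+sK)$ is locally constant on $[0,1]$. It vanishes at $s=0$, and hence at $s=1$.

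Finally, apply Stokes' theorem in Lemma \ref{lHS}, with $\wt g$ supported near $0$. By the first bound in \eqref{arg}, the origin makes no contribution. Thus, near $0$, the distribution $\xi(\dott;H,H_0)$ is the function $\pi^{-1}\im\ln\Delta_1(\dott+i0)$. Its one-sided limits are $\xi_\pm(1)$, which is \eqref{lim}.
\end{proof}

\section{Application to the Witten Index}\label{s6}

\begin{proof}[Proof of Theorem \ref{tB}]
By assumption, $h(\bH_2)-h(\bH_1)\in\cB_1$, where $h(\lambda)=(\lambda+1)^{-k}$ or $h(\lambda)=e^{-\tau_0\lambda}$. A change of variables in \eqref{krein} defines
\[
\xi(\dott;\bH_2,\bH_1)\in L^1\big((0,\infty);|h'(\lambda)|\,d\lambda\big),
\]
extended by zero to $\lambda<0$. The formula
\begin{equation}\label{kr2}
\tr\big(f(\bH_2)-f(\bH_1)\big)=\int_0^\infty\xi(\lambda;\bH_2,\bH_1)f'(\lambda)\,d\lambda
\end{equation}
holds for $f\in C_0^\infty(\R)$. In the first case it also holds for $f(\lambda)=(\lambda+\mu)^{-k}$, $\mu>0$. In the second it also holds for $f(\lambda)=e^{-\tau\lambda}$, $\tau\ge\tau_0$.

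Theorem \ref{tA}\,$(i)$ gives \eqref{V}, and Theorem \ref{t5} then gives $(i)$.

Let $f\in C_0^\infty((-\infty,\delta^2))$, so that $g_f$ is supported in $(-\delta,\delta)$. By Theorem \ref{t4} and Fubini's theorem, \eqref{kr2} remains true when $\xi(\lambda;\bH_2,\bH_1)$ is replaced by the right side of \eqref{push}. The restriction of $f'$ to $(0,\infty)$ can be any element of $C_0^\infty((0,\delta^2))$, so \eqref{push} holds almost everywhere on $(0,\delta^2)$. Its right side equals
\[
\frac1\pi\int_{-\pi/2}^{\pi/2}\xi\big(\sqrt\lambda\sin\vartheta;H,H_0\big)\,d\vartheta .
\]
By $(i)$, this is continuous in $\lambda$, which proves $(ii)$. As $\lambda\downarrow0$, it tends to the mean of $\xi(0_\pm;H,H_0)$.

By \eqref{kr2}, the regularized traces in the definition of $W(\bD)$ are the averages of $\xi(\lambda;\bH_2,\bH_1)$ against the probability densities $k\mu^k(\lambda+\mu)^{-k-1}$, respectively $\tau e^{-\tau\lambda}$. On each half-line $[\varepsilon,\infty)$ these densities are uniformly $o(1)|h'(\lambda)|$ as $\mu\downarrow0$, respectively $\tau\to\infty$. The averages therefore converge to $\xi(0_+;\bH_2,\bH_1)$. Together with \eqref{lim}, this proves $(iii)$.
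\end{proof}

\begin{remark}\label{rN}
If $V\in\ell^1(L^\infty)$ and $g\in C_0^\infty(\R)$, then $Vg(A_s)$ is bounded in $\cB_1$ by Lemma \ref{l1}\,$(ii)$. Differentiating $g(A_s)$ in $s$ gives
\[
\tr(g(H)-g(H_0))=\langle\xi(\dott;H,H_0),g'\rangle .
\]
Under the hypotheses of \cite[Theorem~1.1]{CGLNSZ}, the distribution \eqref{xi} thus differs from the spectral shift function chosen there by a constant. Both satisfy \eqref{push} (see \cite[Sect.~12]{CGLNSZ}), so the constant is zero. \hfill$\diamond$
\end{remark}

\appendix

\section{A Low-Energy Expansion of the Free Green's Matrix}\label{sA}

Let $G_z$ and $P_y$ be the convolution kernels of $\wt\Pi^2R_0(z)$ and $\wt\Pi^2(H_0^2+y^2)^{-1}$. Let $G_0$ be that of $\wt\Pi^2H_0^{-1}$, whose symbol is integrable since $n\ge2$.

\begin{lemma}\label{lA}
The kernel $G_z(x)$ extends to a bounded function on $\mathbb D_+\times\R^n$ that is continuous in $z$. For $z\ne0$,
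\begin{equation}\label{green}
G_z=G_0+zP_{|z|}+zk_z,\qquad \|P_y\|_\infty\le C(1+|\ln y|),\qquad\|k_z\|_\infty\le C .
\end{equation}
As $z\to0$, one has $\|k_z\|_\infty\to0$ if $n\ge3$, and $k_z(x)-k_z(0)\to0$ for each $x$ if $n=2$.
\end{lemma}

\begin{proof}
The bound on $P_y$ follows by integrating its symbol. Write $z=y\omega$ with $y=|z|$. For real $h\ne0$,
\[
\frac1{h-z}=\frac1h+\frac z{h^2+y^2}+\frac z{y^2}\,m_\omega(h/y),\qquad m_\omega(h)=\frac{\omega(h+\bar\omega)}{h(h-\omega)(h^2+1)} .
\]
For $\im z>0$ this gives the identity in \eqref{green}, with
\[
k_z(x)=\frac{y^{n-2}}{(2\pi)^n}\int e^{iyp\cdot x}\,\eta(y|p|/2\Lambda)^2\,m_\omega(\alpha\cdot p)\,dp .
\]
Let $\phi\in C_0^\infty((1/2,2))$ equal $1$ near $1$. Split the integral by means of $\phi(|p|)$ and $1-\phi(|p|)$.

In the first part the factor $\eta$ equals one. The symbol is $(|p|^2-\omega^2)^{-1}$ times a test function that depends continuously on $\omega$. The Green's function of $-\Delta-\omega^2$ is
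\[
\frac i4\Big(\frac{\omega}{2\pi|x|}\Big)^{(n-2)/2}H^{(1)}_{(n-2)/2}(\omega|x|).
\]
It is continuous in $\omega$ on the closed upper unit semicircle, and bounded by $C(1+|x|^{1-n})$. So the first part equals $y^{n-2}F_\omega(yx)$, where $F_\omega$ is the convolution of this Green's function with a Schwartz function. Thus $F_\omega$ and $\nabla F_\omega$ are uniformly bounded, and $F_\omega(x)$ is continuous in $\omega$.

In the second part the integrand is continuous in $z\in\mathbb D_+\setminus\{0\}$. It is bounded by $C|p|^{-1}\langle p\rangle^{-2}$ and supported in $|p|\le4\Lambda/y$. For $n\ge3$ this part is therefore $O(y(1+|\ln y|))$. For $n=2$ the majorant is integrable, and the last claim follows by dominated convergence. Continuity of $G_z$ at $z=0$ follows from \eqref{green}.
\end{proof}

\section{Notational Conventions}\label{sB}

Scalar products are linear in the second argument. $\cB_r$ denotes the Schatten classes, $\det_2$ the Hilbert--Schmidt regularized determinant, and $E_T$ the spectral measure of $T$. We write $\chi_\Omega$ for an indicator function and $\langle x\rangle=(1+|x|^2)^{1/2}$. The symbols $L^p$ and $W^{s,p}$ are used for scalar, vector, and matrix functions alike. Operators act on matrix functions column by column.

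\end{document}
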